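\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}{Assumption}

\newcommand{\C}{\mathcal C}
\newcommand{\NF}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\w}[1]{\mathsf{#1}}

\title{Exact Cylinder Conditions for\\ Presentations Modulo of Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A presentation modulo of a monoidal category has distinguished generators, called equational, which express relations between objects. One may turn them into identities, invert them, or keep only the objects in normal form. Curien and Mimram proved that these three constructions agree under four assumptions: the existence of residuals, a weight on rewriting steps, a strict cylinder property, and a weight on relations. We replace the last two by a condition which is necessary as well as sufficient. For noetherian presentations, which include the graded ones, we remove both weights: the constructions agree exactly when the critical cylinders close up to equational morphisms. This is decidable in the finite graded case. For noetherian presentations we also characterize locally the general global cylinder property proposed by Curien and Mimram. Without noetherianity there is no finite test: agreement of the three constructions is $\Pi^0_2$-complete, even for finite presentations satisfying the first three assumptions.
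\end{abstract}

\tableofcontents

\section{Introduction}

A monoidal category given by generators and relations in the usual way has a free monoid of objects. In order to go beyond this case, Curien and Mimram~\cite{CM}, continuing work of Clerc and Mimram~\cite{ClM}, introduced \emph{presentations modulo}, in which some morphism generators are declared \emph{equational} and are meant to identify their source with their target. They gave sufficient conditions for the natural readings of such a presentation to agree. Our purpose is to find conditions which are also necessary, and to determine when they can be checked on finitely many diagrams.

Let us recall the problem on their example. Write $\Delta_s$ for the monoidal category of finite ordinals and monotone surjections. To present $\Delta_s\times\Delta_s$, one takes two letters $\w a$ and~$\w b$, each with an associative multiplication, and an equational generator $\w{ba}\to\w{ab}$ which commutes with the multiplications. From the category $\C$ so presented one can form
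\begin{itemize}
\item the quotient, in which equational morphisms become identities,
\item the localization, in which they become invertible,
\item the full subcategory on the normal forms, here the words $\w a^i\w b^j$.
\end{itemize}
The presentation is \emph{coherent} when the first two are canonically equivalent. We call it \emph{strongly coherent} when, in addition, the third is canonically isomorphic to the first. Strong coherence is what allows one to compute in the quotient without leaving $\C$.

The main results of~\cite[Sections 5.3 and 5.4]{CM} give strong coherence under four assumptions. The first says that equational rewriting terminates and that steps have residuals after equational steps. The second is a weight making residuation terminate. The third, the \emph{cylinder property}, says that the two members of a relation have equivalent residuals after a step, and that this step has \emph{equal} residuals after the two members. The fourth is a weight making the residuation of relations terminate. The equality in the third assumption already fails for the opposite of the above presentation, which is treated in~\cite[Section~5.5]{CM} by a variant incomparable with the original. That article asks for conditions covering both, and for a local criterion for a global cylinder property in which equality is relaxed to equivalence.

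We keep the first assumption and obtain the following results.
\begin{itemize}
\item Coherence needs nothing else (Proposition~\ref{prop:coh}). The difficulty lies in the comparison with normal forms.
\item When residuation terminates, strong coherence is \emph{equivalent} to a decreasingness condition on cylinders (Theorem~\ref{thm:decr}). The assumptions of~\cite{CM} are a strict special case.
\item Call a presentation \emph{noetherian} when one cannot split off infinitely many equational steps from a morphism. Such a presentation is strongly coherent if and only if, for every critical overlap of a relation with an equational step, the residuals of the two members agree after further equational steps (Theorem~\ref{thm:noeth}). No weight has to be found, and both cylinder properties of~\cite{CM} imply this condition. It is decidable for finite graded presentations (Corollary~\ref{cor:dec}). The relaxed global cylinder property also reduces to critical cylinders (Theorem~\ref{thm:global}).
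\item One would like such a finite test for all presentations. None exists: among finite presentations satisfying the first three assumptions of~\cite{CM}, strong coherence is $\Pi^0_2$-complete (Theorem~\ref{thm:pi2}).
\end{itemize}

We claim little novelty for the first item. Mimram~\cite{Mim} has shown that the quotient by a subgroupoid is an equivalence exactly when parallel morphisms of that subgroupoid coincide, and deriving this from critical pairs is the argument of Newman and Squier~\cite{New,SOK}. The closest precedent for the third item is Dehornoy's completeness criterion for reversing in noetherian monoids~\cite{Deh00,Deh18}. We borrow from it the induction on divisibility, and Theorem~\ref{thm:global} is a version of it relative to the equational generators. Our noetherianity counts only equational steps, and in Theorem~\ref{thm:noeth} cylinders close only after further rewriting, so that equational morphisms need not be cancellable. The idea behind the second item, that a diagram need only be filled by smaller relations, goes back to Bergman~\cite{Ber} and to Winkler and Buchberger~\cite{WB}.

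We first fix the setting (Section~\ref{sec:pres}) and describe residuals and cylinders (Section~\ref{sec:res}). We then compare the three constructions in general (Section~\ref{sec:comp}) and for noetherian presentations (Section~\ref{sec:noeth}), and finally show that finite tests do not exist in general (Section~\ref{sec:pi2}).

\section{Monoidal presentations modulo}
\label{sec:pres}

\subsection{Steps, paths and relations}

We follow~\cite[Section~5.1]{CM}. Let $P_0$ be a set of letters and $P_1$ a set of generators $g:y\to y'$ between words over $P_0$. A \emph{step} is a generator in context, $xgz:xyz\to xy'z$, and a \emph{path} is a finite composable sequence of steps. We write $\circ$ for composition, from right to left, and keep juxtaposition for contexts.

\begin{defi}
A \emph{(monoidal) presentation modulo} $P$ consists of $P_0$ and $P_1$, a set $P_2$ of pairs of parallel paths, and a subset $\tilde P_1\subseteq P_1$ of \emph{equational} generators. It is \emph{finite} when these sets are.
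\end{defi}

A \emph{relation} $\alpha$ has two parallel paths $\alpha^-$ and $\alpha^+$ as its \emph{members}, their order being irrelevant. It is either an element of $P_2$ in context, or the \emph{exchange} of two steps $g:x_1\to y_1$ and $h:x_2\to y_2$, whose members are $y_1h\circ gx_2$ and $gy_2\circ x_1h$. A \emph{move} replaces a path $k\circ\alpha^\pm\circ h$ by $k\circ\alpha^\mp\circ h$, and a \emph{derivation} is a finite sequence of moves. We write $p\equiv q$ when there is a derivation from $p$ to~$q$. Words and paths modulo $\equiv$ form a strict monoidal category~$\C$. We use the same letter for a path and for its class.

A step, path or relation is \emph{equational} when all the generators occurring in it are. A word is a \emph{normal form} when it is the source of no equational step.

\begin{rem}
Sections~\ref{sec:res} to~\ref{sec:noeth} apply also to presentations modulo of ordinary categories, with the same proofs. The steps are then the generators, there are no contexts or exchanges, and all pairs and cylinders count as critical. We use such presentations for small examples.
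\end{rem}

\subsection{The three constructions}

Let $W$ be the set of morphisms represented by equational paths, and $\NF$ the full subcategory of $\C$ on the normal forms. The \emph{quotient} $Q:\C\to\C/W$ and the \emph{localization} $L:\C\to\C[W^{-1}]$ are the universal functors sending $W$ to identities and to isomorphisms, respectively. Since $W$ contains the identities, currying shows that both constructions commute with finite products. Since $W$ is closed under tensor product, both categories are therefore strict monoidal and have the corresponding universal property for strict monoidal functors, see also~\cite{Day}. We consider the functors
\[
\NF\xrightarrow{\ J\ }\C/W\xleftarrow{\ G\ }\C[W^{-1}]
\]
where $J$ is the restriction of $Q$, and $G$ is the strict monoidal functor such that $GL=Q$.

\begin{defi}
The presentation is \emph{coherent} when $G$ is an equivalence, and \emph{strongly coherent} when moreover $J$ is an isomorphism.
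\end{defi}

Recall~\cite{GZ} that $W$ is a \emph{left calculus of fractions} when the following two conditions hold. For coinitial $v\in W$ and $p$, there are $v'\in W$ and $p'$ with $p'\circ v=v'\circ p$. Whenever $p\circ v=q\circ v$ with $v\in W$, there is $w\in W$ with $w\circ p=w\circ q$.

\section{Residuals and cylinders}
\label{sec:res}

\subsection{Tiles and residuals}

A step $xgz:xyz\to xy'z$ occupies the interval $[\,|x|,|xy|\,]$ of its source. Two intervals $[i,j]$ and $[i',j']$ are \emph{disjoint} when $j\le i'$ or $j'\le i$, and \emph{overlap} otherwise. A \emph{critical pair} consists of two distinct coinitial steps whose intervals overlap and together cover the source.

\begin{asm}
\label{asm:1}
There is no infinite equational path. For each critical pair $(f,g)$ with $f$ equational, we are given a path $g/f$, an equational path $f/g$, and an element $\rho_{f,g}$ of $P_2$ with members $(g/f)\circ f$ and $(f/g)\circ g$:
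\[
\xymatrix{
\cdot\ar[r]^{g/f}\ar@{}[dr]|{\rho_{f,g}}&\cdot\\
\cdot\ar[u]^f\ar[r]_g&\cdot\ar[u]_{f/g}
}
\]
When $g$ is also equational, the same data are used for $(g,f)$, so that both paths are equational.
\end{asm}

This is the first assumption of~\cite{CM}. It implies that equational generators have nonempty sources. We extend the notation to all coinitial steps $f$ and $g$ with $f$ equational. For distinct overlapping steps we put a critical pair in context, for disjoint steps $\rho_{f,g}$ is their exchange, and $f/f$ is empty. The relations $\rho_{f,g}$ are called \emph{tiles}. A tile determines $\{f,g\}$, since these are the first steps of its members.

The \emph{descendants} of a step $g$ are $g$ itself and, recursively, the descendants of the steps of the paths $g/f$. The next assumption follows from the second one of~\cite{CM}.

\begin{asm}
\label{asm:2}
There is no infinite sequence $g_0,g_1,\dots$ of non-equational steps in which each $g_{n+1}$ is a step of $g_n/f_n$ for some equational step $f_n$.
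\end{asm}

Residuals extend to paths as in~\cite[Section~3.1]{CM}. We include the proof because our hypothesis is weaker.

\begin{lem}
\label{lem:res}
Under Assumptions~\ref{asm:1} and~\ref{asm:2}, a path $p$ and a coinitial equational path $v$ have cofinal residuals $p/v$ and $v/p$, the second being equational. Residuals commute with contexts and satisfy $p/\id=p$, $\id/p=\id$ and
\begin{equation}
\label{eq:res}
(q\circ p)/r=\bigl(q/(r/p)\bigr)\circ(p/r),
\qquad
r/(q\circ p)=(r/p)/q
\end{equation}
whenever $r$ or $q\circ p$ is equational. The steps of $p/v$ are descendants of steps of $p$, and there is a derivation from $(p/v)\circ v$ to $(v/p)\circ p$ using only tiles $\rho_{f,g}$ where $g$ is such a descendant. Assumption~\ref{asm:2} is not needed when $p$ is equational.
\end{lem}
\begin{proof}
Write $\overline v$ for $v$ traversed backwards, and rewrite the zigzag $p\circ\overline v$ by the rules $g\circ\overline f\to\overline{f/g}\circ(g/f)$. Left members do not overlap, so two different applications of rules commute, and a zigzag has at most one irreducible form. When it exists, we define the residuals by writing it as $\overline{v/p}\circ(p/v)$.

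Suppose first that $p$ is equational. We prove existence by well-founded induction on the source, along equational steps. If $p=p_1\circ g$ and $v=v_1\circ f$, we apply the rule for $g\circ\overline f$, then the induction hypothesis at the target of $g$ to $p_1$ and $f/g$, and then at the target of~$f$. The construction is symmetric in $p$ and $v$, so the notation is unambiguous.

In general, if each step of $p$ has residuals after all equational paths, then so does $p$: treat its steps one at a time. A step $g$ has this property as soon as all the paths $g/f$ do. Existence thus follows by induction from Assumption~\ref{asm:2}. The equations~\eqref{eq:res} correspond to particular orders of rewriting. Each application of a rule with $g\ne f$ contributes one tile to the required derivation.
\end{proof}

Two equational paths from $x$ to normal forms have empty residuals, so they have the same target $\hat x$ and are equivalent. Under Assumption~\ref{asm:1} we fix such a path $u_x:x\to\hat x$. We then have $u_y\circ v\equiv u_x$ for every equational $v:x\to y$.

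\subsection{Critical cylinders}

In this subsection we make Assumptions~\ref{asm:1} and~\ref{asm:2}.

\begin{defi}
A \emph{cylinder} is a pair $(\alpha,g)$ of a relation and a coinitial step, one of which is equational. It is \emph{of the first kind} when $g$ is equational and \emph{of the second kind} when $\alpha$ is. Its \emph{top} is the pair $(\alpha^-/g,\alpha^+/g)$ and its \emph{side} is the pair $(g/\alpha^-,g/\alpha^+)$. A cylinder
\begin{itemize}
\item \emph{commutes strictly} when $\alpha^-/g\equiv\alpha^+/g$ and $g/\alpha^-=g/\alpha^+$ as paths,
\item \emph{commutes weakly} when $\alpha^-/g\equiv\alpha^+/g$ and $g/\alpha^-\equiv g/\alpha^+$,
\item \emph{closes} when $v\circ(\alpha^-/g)\equiv w\circ(\alpha^+/g)$ for some equational paths $v$ and $w$.
\end{itemize}
\end{defi}

Each condition implies the next. Closing says nothing about the side, and does not even require the two paths of the top to be parallel.

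An element of $P_2$ in context occupies one interval of its source, and an exchange occupies two, those of its steps. A cylinder $(\alpha,g)$ is \emph{critical} when the interval of $g$ overlaps every interval of $\alpha$, and all these intervals together cover the source. A finite presentation has finitely many critical cylinders, since their sources have bounded length. The following reduction is that of~\cite[Section~5.3]{CM}.

\begin{lem}
\label{lem:crit}
A cylinder $(\alpha,g)$ which is not a critical cylinder in context commutes strictly. If moreover $\alpha$ is equational, the paths of the top are connected by equational relations.
\end{lem}
\begin{proof}
If $p:x_1\to y_1$ and $q:x_2\to y_2$ are paths, one of which is equational, then
\[
(px_2)/(x_1q)=py_2,\qquad (x_1q)/(px_2)=y_1q,
\]
because all the tiles involved are exchanges. By hypothesis, $g$ is disjoint from some interval of~$\alpha$. If the source can be cut so as to separate $g$ from $\alpha$, then the top is $\alpha$ in a new context, and both paths of the side are $g$ in the same new context.

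Otherwise $\alpha$ is an exchange of steps $h$ and $h'$, and the source can be cut with $g$ and $h$ in one factor and $h'$ in the other. By~\eqref{eq:res}, the top consists of $h/g$ and $h'$ performed in the two possible orders, and these paths are connected by exchanges. Both paths of the side are $g/h$, placed next to the target of $h'$.
\end{proof}

We can now state the other assumptions of~\cite{CM}, read for all steps and relations in context. Their weights take values in well-founded ordered monoids with least element $0$, and are extended additively to paths and derivations.
\begin{itemize}
\item[(CM2)] There is a weight $\omega_1$ on steps with $\omega_1(g/f)<\omega_1(g)$ for every equational step $f$.
\item[(CM3)] Every cylinder commutes strictly.
\item[(CM4)] There is a weight $\omega_2$ on relations such that the top of each cylinder $(\alpha,g)$ is connected by a derivation of weight less than $\omega_2(\alpha)$.
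\end{itemize}
The variant of (CM3) in~\cite[Section~5.5]{CM} is a special form of weak commutation, in which the paths of each side differ by exchanges.

\section{Comparing the three constructions}
\label{sec:comp}

\subsection{The quotient and the localization}

\begin{prop}
\label{prop:coh}
Suppose that there is no infinite equational path and that each word $x$ has a unique normal form $\hat x$. The presentation is coherent if and only if, for every critical pair $(f,f')$ of equational steps, there are cofinal equational paths $v,v'$ with $L(v\circ f)=L(v'\circ f')$. In this case $G$ has a strong monoidal pseudo-inverse. In particular, Assumption~\ref{asm:1} alone implies coherence.
\end{prop}
\begin{proof}
If $G$ is faithful, then parallel equational paths have the same image under $L$, and we take for $v$ and $v'$ paths to the normal form.

Conversely, the condition extends to all pairs of coinitial equational steps, by contexts and exchange. We show by induction on $x$ that all equational paths $x\to\hat x$ have the same image $\theta_x$ under~$L$. Let two such paths begin with $f$ and $f'$, and let $v,v'$ be as above, with target $z$. By induction at the targets of $f$ and $f'$, their images are $\theta_z\circ L(v\circ f)$ and $\theta_z\circ L(v'\circ f')$, which are equal.

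The functor sending $p:x\to y$ to $\theta_y\circ Lp\circ\theta_x^{-1}$ maps $W$ to identities, so it is of the form $FQ$ with $F:\C/W\to\C[W^{-1}]$. Since $G\theta_x$ is an identity, we have $GFQ=Q$, and thus $GF=\Id$. The $\theta_x$ form a natural isomorphism $\Id\cong FG$. Finally, the morphisms $\theta_{\hat x\hat y}$ make $F$ strong monoidal: the required diagrams commute because $G$ is faithful and sends these morphisms to identities.
\end{proof}

\subsection{Lifting to normal forms}

From now on, Assumption~\ref{asm:1} is in force unless stated otherwise.

\begin{defi}
A \emph{lifting} assigns to each step $g:x\to y$ a morphism $Ng:\hat x\to\hat y$ of $\NF$ such that $Ng\circ u_x=u_y\circ g$ in $\C$, with $Ng$ an identity when $g$ is equational. We extend $N$ to paths by composition, and say that it \emph{respects} a relation $\alpha$ when $N\alpha^-=N\alpha^+$.
\end{defi}

For every path $p:x\to y$ we then have
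\begin{equation}
\label{eq:lift}
Np\circ u_x=u_y\circ p.
\end{equation}
Hence $JNp=Qp$, and $Np=u_y\circ p$ when $x$ is a normal form.

Under Assumption~\ref{asm:2} a lifting exists. Choose an equational step $f_x$ out of each reducible word~$x$, and define $N$ on non-equational steps $g:x\to y$ by the recursion
\begin{equation}
\label{eq:std}
Ng=\begin{cases}u_y\circ g&\text{if $x$ is a normal form,}\\ N(g/f_x)&\text{otherwise.}\end{cases}
\end{equation}
The equation $Ng\circ u_x=u_y\circ g$ follows by induction, using the tile $\rho_{f_x,g}$.

\begin{prop}
\label{prop:lift}
Given a lifting $N$, the following are equivalent:
\begin{enumerate}
\item the presentation is strongly coherent,
\item $N$ respects every relation,
\item $W$ is a left calculus of fractions.
\end{enumerate}
\end{prop}
\begin{proof}
We have $JN\alpha^-=Q\alpha^-=Q\alpha^+=JN\alpha^+$, so (1) implies (2). Under (2), $N$ is a functor $\C\to\NF$ sending $W$ to identities, and so $N=N'Q$ for some functor $N'$. From $JN=Q$ we get $JN'=\Id$. Since $N$ is the identity on $\NF$, we get $N'J=\Id$. With Proposition~\ref{prop:coh}, this gives~(1).

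Suppose (2). For $p:x\to y$ and an equational $v:x\to x'$, we have $(Np\circ u_{x'})\circ v=u_y\circ p$. If $q,q':x'\to y$ satisfy $q\circ v=q'\circ v$, then $Nq=Nq'$, and $u_y\circ q=u_y\circ q'$ by~\eqref{eq:lift}. This proves~(3).

Suppose (3), and let $\alpha$ have source $x$. Since $N\alpha^-\circ u_x=N\alpha^+\circ u_x$, there is $w\in W$ with $w\circ N\alpha^-=w\circ N\alpha^+$. The source of $w$ is a normal form, so $w$ is an identity, and (2) holds.
\end{proof}

In this situation $J$ is a monoidal isomorphism, the tensor product of $a$ and $b$ in $\NF$ being $N(a\otimes b)$.

\subsection{Decreasing cylinders}

We now make Assumptions~\ref{asm:1} and~\ref{asm:2}. Instead of two independent weights, we place steps and relations on one scale. This is what allows us to ignore the sides of cylinders.

\begin{defi}
A \emph{weight} $\omega$ assigns an ordinal to each step and each relation, in such a way that
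\begin{itemize}
\item[(W1)] equational steps have weight $0$, and the weight of any other step $g$ is positive and greater than that of every step of every $g/f$;
\item[(W2)] $\omega(\rho_{f,g})=\omega(g)$, and the weight of any other relation is greater than that of every step of its members.
\end{itemize}
A move between $k\circ\beta^-\circ h$ and $k\circ\beta^+\circ h$ is \emph{below} a relation $\alpha$ when $\omega(\beta)<\omega(\alpha)$, or when $h$ visits a normal form (possibly at an endpoint). A cylinder $(\alpha,f)$ is \emph{decreasing} when it closes by a derivation all of whose moves are below $\alpha$.
\end{defi}

By Assumption~\ref{asm:2}, there is always a weight on steps satisfying (W1).

\begin{thm}
\label{thm:decr}
A presentation modulo satisfying Assumptions~\ref{asm:1} and~\ref{asm:2} is strongly coherent if and only if it has a weight for which every cylinder $(\alpha,f)$ with $\alpha$ non-equational is decreasing.
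\end{thm}
\begin{proof}
Suppose given such a weight, and let $N$ be the lifting~\eqref{eq:std}. By Proposition~\ref{prop:lift}, it suffices to show that $N$ respects every relation $\alpha$. We use induction on $\omega(\alpha)$. The claim is clear when $\alpha$ is equational or its source $x$ is a normal form, so suppose that neither is the case. We make two observations.

First, if $p$ has source $x$ and all its steps have weight less than $\omega(\alpha)$, then
\begin{equation}
\label{eq:wall}
N(p/f_x)=Np.
\end{equation}
Indeed, by Lemma~\ref{lem:res}, the paths $(p/f_x)\circ f_x$ and $(f_x/p)\circ p$ are connected by tiles of weight less than $\omega(\alpha)$, which $N$ respects.

Second, a move below $\alpha$ does not change the value of $N$. If $\omega(\beta)<\omega(\alpha)$, this is the induction hypothesis. If $h=h_2\circ h_1$ where $h_2$ starts at a normal form, then $N(\beta^\pm\circ h_2)=u_y\circ\beta^\pm\circ h_2$, with $y$ the target of $\beta$, and these two morphisms are equal. Since $(\alpha,f_x)$ is decreasing and $N$ sends equational paths to identities, we obtain
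\begin{equation}
\label{eq:top}
N(\alpha^-/f_x)=N(\alpha^+/f_x).
\end{equation}

If $\alpha$ is not a tile, then \eqref{eq:wall} applies to both members and we conclude by~\eqref{eq:top}. If $\alpha=\rho_{f,g}$, then $g$ is not equational, and \eqref{eq:wall} applies to the member $(g/f)\circ f$ by (W1). The residual of the other member $(f/g)\circ g$ after $f_x$ is $g/f_x$ followed by an equational path. Its image under $N$ is therefore $N(g/f_x)=Ng=N((f/g)\circ g)$, by~\eqref{eq:std}. We conclude again by~\eqref{eq:top}.

Conversely, suppose the presentation strongly coherent. Choose a weight on steps satisfying (W1), extend it to tiles by (W2), and give all other relations a weight $\Lambda$ exceeding that of every step. Let $(\alpha,f')$ be a cylinder with $\alpha$ non-equational, and put $p^\pm=\alpha^\pm/f'$. All steps of $p^\pm$ have weight less than $\omega(\alpha)$. This is clear when $\alpha$ is not a tile. When $\alpha=\rho_{f,g}$, these steps are equational or descend from steps of $g/f$ or $g/f'$.

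Let $u$ be an equational path from the source of $p^\pm$ to its normal form. By Lemma~\ref{lem:res}, the path $(u/p^\pm)\circ p^\pm$ is connected to $(p^\pm/u)\circ u$ by moves below $\alpha$. Let $w^\pm$ be an equational path from their target to its normal form. The two morphisms $w^\pm\circ(p^\pm/u)$ belong to $\NF$ and have the same image $Q\alpha^-=Q\alpha^+$ under $J$. They are therefore connected by a derivation. After precomposition with $u$, all its moves are below $\alpha$, since $u$ ends at a normal form. Thus $w^-\circ(u/p^-)\circ p^-$ and $w^+\circ(u/p^+)\circ p^+$ are connected by moves below $\alpha$.
\end{proof}

The theorem contains the result of Curien and Mimram.

\begin{prop}
Assumption~\ref{asm:1} and \textup{(CM2)--(CM4)} imply Assumption~\ref{asm:2} and the existence of a weight as in Theorem~\ref{thm:decr}.
\end{prop}
\begin{proof}
We construct the weight directly. By (CM2), each step $g'$ of $g/f$ satisfies $\omega_1(g')<\omega_1(g)$, which gives Assumption~\ref{asm:2}. Choose $\omega$ on steps and tiles, and $\Lambda$, as in the previous proof. For any other relation $\alpha$, let $\omega(\alpha)=\Lambda+\xi$, where $\xi$ is the ordinal rank of $\omega_2(\alpha)$. The cylinders on these relations are decreasing by (CM4).

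It remains to consider $(\rho_{f,g},f')$ with $g$ non-equational. Put $p=g/f'$ and $w=f/f'$. We have $(g/f)/(f'/f)=p/w$. This is trivial if $f=f'$, and otherwise it is the equality of the two paths in the side of $(\rho_{f,f'},g)$. By~\eqref{eq:res}, the top of our cylinder therefore consists of $(p/w)\circ w$ and of $v\circ p$ for some equational $v$. The first path is connected to $(w/p)\circ p$ by tiles of weight less than $\omega(g)$. The equational paths $w/p$ and $v$, each extended by the residual of the other, are connected by tiles of weight $0$. The cylinder is thus decreasing.
\end{proof}

\begin{exa}
The generalization is strict. Take equational generators $f:x\to x'$ and $e:y\to y'$, two other generators $a,b:x'\to y$, and the relations $a\circ f=b\circ f$ and $e\circ a=e\circ b$. The only cylinder has top $(a,b)$. It closes by the second relation, whose source is a normal form, so the presentation is strongly coherent. However $a\not\equiv b$, and so $f$ is not epi. The assumptions of~\cite{CM} force equational morphisms to be epi~\cite[Section~3.2]{CM}, so no presentation of this pair $(\C,W)$ satisfies them.
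\end{exa}

\begin{exa}
\label{ex:weak}
One cannot simply replace strict by weak commutation in the theorem of~\cite{CM}. Take equational generators $f_1,f_2:x\to x'$ and $e:x'\to x''$, and further generators
\[
g:x\to y,\qquad s_1,s_2:x'\to x,\qquad a_1,a_2:x''\to y.
\]
The tiles are
\[
f_1=f_2,\qquad \rho_i:\ a_i\circ e\circ f_i=g,\qquad e=e\circ f_i\circ s_i,
\]
and the other relations are $s_1=s_2$ and $g\circ s_i=a_i\circ e$, for $i=1,2$. Every top and side consists of two equal paths, with the following exceptions. The side of $(s_1=s_2,\,e)$ is $(e\circ f_1,e\circ f_2)$, which is connected by the first tile. The side of $(f_1=f_2,\,g)$ and the top of $(\rho_i,f_j)$ for $i\ne j$ consist of the two ends of
\[
a_1\circ e\equiv g\circ s_1\equiv g\circ s_2\equiv a_2\circ e.
\]
So all cylinders commute weakly. Moreover (CM2) and (CM4) hold with $\omega_1(g)=3$, $\omega_2(\rho_i)=4$ and all other weights equal to $1$. Yet $Ja_1=Ja_2$, whereas $a_1\not\equiv a_2$ because no move applies to~$a_1$. Condition (W2) detects this, by making the relations $g\circ s_i=a_i\circ e$ heavier than the tiles $\rho_i$.
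\end{exa}

\begin{exa}
Assumption~\ref{asm:2} cannot be omitted either. Take equational generators $f:x\to x'$ and $e:x'\to x''$, generators $s:x'\to x$ and $g:x\to y$, and only the tiles $g\circ s\circ f=g$ and $e=e\circ f\circ s$. The tops of the two cylinders exist and consist of equal paths. But there is no path from $x''$ to $y$, so $Qg$ is not in the image of $J$.
\end{exa}

\section{Noetherian presentations}
\label{sec:noeth}

\subsection{Coherence without weights}

For morphisms of $\C$, write $q\prec p$ when $p=q\circ h$ for some path $h$ containing at least one equational step.

\begin{defi}
A presentation modulo is \emph{noetherian} when there is no infinite sequence $p_0\succ p_1\succ\cdots$.
\end{defi}

This holds, for instance, when no infinite path contains infinitely many equational steps. Another large class is given in Section~\ref{sec:graded}. Unlike the hypothesis of~\cite{Deh18}, the definition allows non-equational generators to be invertible or idempotent.

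Fix a noetherian presentation satisfying Assumption~\ref{asm:1}, and define the ordinal $\lambda(p)=\sup\{\lambda(q)+1\mid q\prec p\}$. Since $q'\prec q$ implies $q'\prec q\circ h$, we have $\lambda(q)\le\lambda(q\circ h)$. The inequality is strict when $h$ contains an equational step.

\begin{lem}
\label{lem:fact}
If $p$ is a path ending at a normal form and $v$ is a coinitial equational path, then $p\equiv p'\circ v$ for some $p'$.
\end{lem}
\begin{proof}
We use induction on $\lambda(p)$ and then on the length of $p$. We may suppose $v=v_1\circ f$ with $f$ a step. The source of $p$ is then reducible, so $p=k\circ g$ with $g$ a step. The induction hypothesis applies to $k$ and gives $k\equiv k'\circ(f/g)$. Hence $p\equiv k'\circ(g/f)\circ f$. Now $k'\circ(g/f)\prec p$, so this path factors through $v_1$ by induction.
\end{proof}

Define the \emph{rank} of a path $p$ by
\[
\rk(p)=\min\{\lambda(k\circ p)\mid k\text{ is a path from the target of $p$ to a normal form}\}.
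\]
It depends only on the class of $p$. The rank of a relation is that of its members.

\begin{lem}
\label{lem:rank}
If $v\circ p\equiv k\circ q\circ h$ with $v$ equational, then $\rk(q)\le\rk(p)$. The inequality is strict when $h$ contains an equational step.
\end{lem}
\begin{proof}
Let $k_0$ attain the minimum for $p$. By Lemma~\ref{lem:fact}, $k_0\equiv k_1\circ v$ for some $k_1$. Then
\[
\rk(q)\le\lambda(k_1\circ k\circ q)\le\lambda(k_1\circ k\circ q\circ h)=\lambda(k_0\circ p)=\rk(p),
\]
and the second inequality is strict when $h$ contains an equational step.
\end{proof}

Applied to $(f/g)\circ g\equiv(g/f)\circ f$, the lemma shows that the steps of $g/f$ have smaller rank than~$g$. Thus \emph{Assumption~\ref{asm:2} holds automatically}. It also shows that $\rk(v\circ p)=\rk(p)$ for equational $v$, and in particular that $\rk(\rho_{f,g})=\rk(g)$.

\begin{thm}
\label{thm:noeth}
For a noetherian presentation modulo satisfying Assumption~\ref{asm:1}, the following are equivalent:
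\begin{enumerate}
\item the presentation is strongly coherent,
\item $W$ is a left calculus of fractions,
\item every critical cylinder of the first kind closes.
\end{enumerate}
\end{thm}
\begin{proof}
Since Assumption~\ref{asm:2} holds, there is a lifting $N$, and (1) is equivalent to (2) by Proposition~\ref{prop:lift}. Suppose (1), and let $p^\pm:x\to y^\pm$ form the top of a cylinder of the first kind. These paths have the same image under $Q$, hence under $N$. By~\eqref{eq:lift} we have $u_{y^-}\circ p^-\equiv u_{y^+}\circ p^+$, which proves~(3).

Suppose (3). Closing is preserved by contexts, so every cylinder of the first kind closes, by Lemma~\ref{lem:crit}. For a non-equational step $g$ and a relation $\alpha$ which is not a tile, put
\[
\omega(g)=2\cdot\rk(g)+1,\qquad\omega(\alpha)=2\cdot\rk(\alpha)+2,
\]
where the product of ordinals is such that $2\cdot(\xi+1)=2\cdot\xi+2$. The remaining values are prescribed by (W1) and (W2), and Lemma~\ref{lem:rank} shows that $\omega$ is a weight. Since $\rk(\rho_{f,g})=\rk(g)$, we have $\omega(\beta)<\omega(\alpha)$ whenever $\alpha$ is non-equational and $\rk(\beta)<\rk(\alpha)$.

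Let $\alpha$ be non-equational, and take any derivation from $v\circ(\alpha^-/f)$ to $w\circ(\alpha^+/f)$ closing the cylinder $(\alpha,f)$. If one of its moves involves $k\circ\beta^-\circ h$, then
\[
v\circ(f/\alpha^-)\circ\alpha^-\equiv v\circ(\alpha^-/f)\circ f\equiv k\circ\beta^-\circ(h\circ f).
\]
Lemma~\ref{lem:rank} gives $\rk(\beta)<\rk(\alpha)$. The cylinder is therefore decreasing, and Theorem~\ref{thm:decr} gives~(1).
\end{proof}

\subsection{Graded presentations}
\label{sec:graded}

A presentation modulo is \emph{graded} when each generator has a degree in $\mathbb N$, equal to zero exactly for the equational generators, and the two members of each relation have the same total degree. The next statement does not presuppose Assumption~\ref{asm:1}.

\begin{cor}
\label{cor:dec}
A graded presentation modulo without infinite equational paths is noetherian. Given a finite such presentation, one can decide whether $W$ is a left calculus of fractions. If it is, the presentation is strongly coherent, and the converse holds under Assumption~\ref{asm:1}.
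\end{cor}
\begin{proof}
Suppose that $p_n=p_{n+1}\circ h_n$ for all $n$, with $h_n$ nonempty. The degree of $p_n$ is eventually constant. From then on the $h_n$ are equational, and they form an infinite equational path. This proves noetherianity.

Let the presentation be finite. The paths with a given source and degree at most $d$ form a finitely branching tree with no infinite branch. This tree is finite and can be computed. Moves preserve source and degree, so $\equiv$ is decidable.

For each critical pair $(f,g)$ with $f$ equational, we can thus decide whether $g'\circ f\equiv v\circ g$ for some path $g'$ and some equational $v$. Such a $g'$ has the degree of $g$, so it is equational when $g$ is. If some pair has no solution, then $W$ is not a left calculus of fractions. Otherwise we add one solution for each unordered pair to $P_2$. This changes neither $\C$ nor $W$, and ensures Assumption~\ref{asm:1}. We now apply Theorem~\ref{thm:noeth}. There are finitely many critical cylinders, and each one closes exactly when the two paths of its top become equivalent once extended to normal forms.
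\end{proof}

\begin{exa}
The presentation of $\Delta_s\times\Delta_s$ in~\cite{CM} has generators $m:\w{aa}\to\w a$, $n:\w{bb}\to\w b$ and the equational $g:\w{ba}\to\w{ab}$. Its relations are the associativity laws $\alpha$ for $m$ and $\beta$ for $n$, and the tiles
\[
m\w b\circ\w ag\circ g\w a=g\circ\w bm,\qquad
\w an\circ g\w b\circ\w bg=g\circ n\w a.
\]
It is graded, with $m$ and $n$ of degree $1$. There are five critical cylinders of the first kind. The two on the tiles have tops made of equal paths. The other three are on $\w b\alpha$, $\beta\w a$ and the exchange of $n$ and $m$, and their tops are connected in~\cite[Section~5.3]{CM}. Strong coherence follows, without the two weights used there.

The opposite presentation, with generators $\overline m$, $\overline n$ and $\overline g:\w{ab}\to\w{ba}$, is handled by the same test. Apart from the tiles, its critical cylinders of the first kind are on $\overline\alpha\w b$, $\w a\overline\beta$ and the exchange of $\overline m$ and $\overline n$. Their tops are the relations $\w b\overline\alpha$, $\overline\beta\w a$ and the exchange of $\overline n$ and $\overline m$.
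\end{exa}

\subsection{The global cylinder property}

We have not needed residuation to be compatible with $\equiv$. This stronger property is the general global cylinder property proposed in~\cite[Section~5.5]{CM}. It fails in Example~\ref{ex:weak}, where $a_1\circ e\equiv a_2\circ e$ have inequivalent residuals after $e$. So it does not follow from weak commutation and the weights of~\cite{CM}. In the noetherian case it has a local characterization. For equational paths, write $v\approx v'$ when they are connected by equational relations.

\begin{thm}
\label{thm:global}
For a noetherian presentation modulo satisfying Assumption~\ref{asm:1}, the following are equivalent:
\begin{enumerate}
\item for all paths $p\equiv p'$ and coinitial equational paths $v\equiv v'$, we have $p/v\equiv p'/v'$ and $v/p\equiv v'/p'$;
\item every critical cylinder commutes weakly, and moreover $\approx$ relates the paths of its side if it is of the first kind, and those of its top if it is of the second kind.
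\end{enumerate}
\end{thm}
\begin{proof}
We begin with an observation. Suppose that $p\equiv p'$ always implies $p/v\equiv p'/v$. If $w\equiv w'$ are equational, then $w'/w\equiv w/w=\id$. So $w'/w$ is an equational loop, and is therefore empty. The same holds for $w/w'$, and Lemma~\ref{lem:res} gives $w\approx w'$. Thus $\equiv$ and $\approx$ agree on equational paths. In particular (1) implies~(2).

Suppose (2). By Lemma~\ref{lem:crit}, it holds for all cylinders. Call a pair $(p,p')$ of parallel paths \emph{stable} when
\[
v\approx v'\quad\text{implies}\quad p/v\equiv p'/v'\ \text{ and }\ v/p\approx v'/p'.
\]
By the observation, it suffices to show that equivalent paths form a stable pair. Stability is symmetric and transitive, and by~\eqref{eq:res} it is preserved by composition of pairs. It is thus enough to show that $(g,g)$ is stable for each step $g$, and $(\alpha^-,\alpha^+)$ for each relation $\alpha$.

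Suppose this known in ranks less than $\xi$. By Lemma~\ref{lem:rank}, every pair $p\equiv p'$ with $\rk(p)<\xi$ is then stable, because the steps and relations of a derivation from $p$ have rank at most $\rk(p)$. The same lemma gives $\rk(p/w)<\rk(p)$ for every nonempty equational path $w$.

Let $g$ be a step of rank $\xi$. It suffices to compare its residuals with the two paths $v^\pm=v_2\circ\gamma^\pm\circ v_1$, where $\gamma$ is an equational relation. We may suppose that the members of $\gamma$ are nonempty, since otherwise both are empty. If $v_1$ is nonempty, then $(g/v_1,g/v_1)$ is stable, and we conclude from
\[
g/v^\pm=(g/v_1)/(v_2\circ\gamma^\pm),\qquad
v^\pm/g=\bigl((v_2\circ\gamma^\pm)/(g/v_1)\bigr)\circ(v_1/g).
\]
If $v_1$ is empty, then the cylinder $(\gamma,g)$ gives $\gamma^-/g\approx\gamma^+/g$ and $g/\gamma^-\equiv g/\gamma^+$. The latter pair has rank less than $\xi$ and so is stable. We conclude from
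\[
g/v^\pm=(g/\gamma^\pm)/v_2,\qquad
v^\pm/g=\bigl(v_2/(g/\gamma^\pm)\bigr)\circ(\gamma^\pm/g).
\]

Now let $\alpha$ be a relation of rank $\xi$. Its steps have rank at most $\xi$, so $(\alpha^+,\alpha^+)$ is stable, and we need only treat the case $v=v'$. This is trivial when $v$ is empty, so let $v=v_1\circ f$ with $f$ a step. The cylinder $(\alpha,f)$ gives $f/\alpha^-\approx f/\alpha^+$ and $\alpha^-/f\equiv\alpha^+/f$. The latter pair is again stable, and we conclude from
\[
\alpha^\pm/v=(\alpha^\pm/f)/v_1,\qquad
v/\alpha^\pm=\bigl(v_1/(\alpha^\pm/f)\bigr)\circ(f/\alpha^\pm).\qedhere
\]
\end{proof}

\section{The limits of finite conditions}
\label{sec:pi2}

For a finite presentation, condition (3) of Theorem~\ref{thm:noeth} is witnessed by finitely many derivations. The condition of Theorem~\ref{thm:decr}, like (CM4), concerns relations in all contexts. We now show that this cannot be avoided.

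\begin{thm}
\label{thm:pi2}
Among finite monoidal presentations modulo satisfying Assumption~\ref{asm:1}, \textup{(CM2)} and \textup{(CM3)}, strong coherence is $\Pi^0_2$-complete. In particular, no semi-decidable condition is equivalent to strong coherence on this class.
\end{thm}

For such presentations the lifting~\eqref{eq:std} is computable. By Proposition~\ref{prop:lift}, strong coherence says that for every relation $\alpha$ there is a derivation from $N\alpha^-$ to $N\alpha^+$, which is a $\Pi^0_2$ statement. For hardness, we reduce the problem of whether a Turing machine $M$ halts on every input $n\in\mathbb N$, which is $\Pi^0_2$-complete~\cite{Soa}. By shifting inputs, we may suppose that $M$ halts on $0$.

\subsection{The presentation associated to a machine}

Post's encoding of machines by Thue systems~\cite{Post} computes from $M$ a finite alphabet $A$, letters $\w l,\w b,\w h\in A$, a nonempty word $R$ over $A$, and a finite set $T$ of equations between nonempty words, with the following property. If $M$ halts on $n$, then the initial configuration $\w{lb}^nR$ is $T$-equivalent to $\w h$. Otherwise, no word $T$-equivalent to it contains $\w h$.

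We take $P_0=A\sqcup\{\w a,\w c,\w q,\w z\}$. The equational generators are
\[
f:\w{qa}\to\w{bq},\qquad e:\w{qz}\to R.
\]
The other generators are $s:\w{bq}\to\w{qa}$ and $t:\w c\to\w c$, together with $\tau:w\to w'$ and $\overline\tau:w'\to w$ for each equation $w=w'$ of $T$. The set $P_2$ consists of
\[
\overline\tau\circ\tau=\id,\qquad
\tau\circ\overline\tau=\id,\qquad
\sigma:\ f\circ s=\id,\qquad
\kappa:\ t\w{lq}=\id,\qquad
\eta:\ t\w h=\id,
\]
and of the following two tiles, which are consequences of $\sigma$:
\[
\w bf=\w bf\circ f\w a\circ s\w a,\qquad
\w be=\w be\circ f\w z\circ s\w z.
\]

Call a word $w$ \emph{absorbing} when $tw\equiv\id_{\w cw}$. A word with an absorbing prefix is absorbing.

\begin{lem}
\label{lem:abs}
The word $\w{lb}^n\w q$ is absorbing for every $n$. The word $\w{lb}^nR$ is absorbing if and only if $M$ halts on $n$.
\end{lem}
\begin{proof}
If $w$ is absorbing and $p:w\to w'$ has a section $p'$ in $\C$, then $w'$ is absorbing, since
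\[
tw'\equiv tw'\circ\w cp\circ\w cp'\equiv\w cp\circ tw\circ\w cp'\equiv\id.
\]
The word $\w{lqa}^n$ is absorbing by $\kappa$, and the equational path from it to $\w{lb}^n\w q$ has a section by~$\sigma$. This proves the first claim. If $M$ halts on $n$, then $\w{lb}^nR$ is isomorphic to $\w h$, which is absorbing by~$\eta$.

Suppose that $M$ does not halt on $n$. A path from $\w{clb}^nR$ visits only words $\w cw$ with $w$ in the $T$-class of $\w{lb}^nR$. These contain neither $\w q$ nor $\w h$, so no move on such a path uses $\kappa$ or $\eta$. All other moves preserve the number of occurrences of $t$. Hence $t\w{lb}^nR\not\equiv\id$.
\end{proof}

\begin{lem}
The presentation satisfies Assumption~\ref{asm:1}, \textup{(CM2)} and \textup{(CM3)}.
\end{lem}
\begin{proof}
Let $\nu(x)$ be the number of letters $\w a$ and $\w z$ in $x$. Equational steps decrease $\nu$. The only critical pairs involving an equational step are $(\w bf,s\w a)$ and $(\w be,s\w z)$. They are resolved by the two tiles, with $s\w a/\w bf$ and $s\w z/\w be$ empty. So Assumption~\ref{asm:1} holds. The residual of a step after an equational step has length at most one, so (CM2) holds with $\omega_1(g)=1+\nu(x)$ for a step $g$ with source~$x$.

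No element of $P_2$ is equational, and no step overlaps two disjoint equational steps. There is thus no critical cylinder of the second kind. No generator has a source which is empty or begins with $\w a$ or $\w z$, so an equational step cannot overlap two disjoint steps. There is thus no critical cylinder on an exchange. Six critical cylinders remain.
\begin{itemize}
\item For $(\sigma\w a,\w bf)$, both paths of the top are empty and both paths of the side are $\w bf$. The case of $(\sigma\w z,\w be)$ is the same.
\item For the two tiles, with $\w bf$ and $\w be$ respectively, all four residuals are empty.
\item For $(\kappa\w a,\w{cl}f)$ and $(\kappa\w z,\w{cl}e)$, both paths of the side are the given equational step. The tops are $(t\w{lbq},\id)$ and $(t\w lR,\id)$. These are pairs of equivalent paths by Lemma~\ref{lem:abs}, as $M$ halts on~$0$.
\end{itemize}
We conclude by Lemma~\ref{lem:crit}.
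\end{proof}

\subsection{Strong coherence and halting}

The next lemma completes the proof of Theorem~\ref{thm:pi2}.

\begin{lem}
The presentation is strongly coherent if and only if $M$ halts on every input.
\end{lem}
\begin{proof}
There is an equational path $v:\w{lqa}^n\w z\to\w{lb}^nR$, and
\[
t\w{lb}^nR\circ\w cv\equiv\w cv\circ t\w{lqa}^n\w z\equiv\w cv.
\]
So $J$ sends the endomorphism $t\w{lb}^nR$ of the normal form $\w{clb}^nR$ to an identity. If $J$ is faithful, then $\w{lb}^nR$ is absorbing, and $M$ halts on $n$.

Conversely, suppose that $M$ always halts. If $w$ is a nonempty word over $A\cup\{\w c\}$, then the normal form of $xwy$ is $\hat xw\hat y$. We can therefore define
\[
N(xgy)=\begin{cases}
\hat xg\hat y&\text{if $g$ is $t$, some $\tau$ or some $\overline\tau$,}\\
\id&\text{if $g$ is $f$, $e$ or $s$.}
\end{cases}
\]
This is a lifting, by exchange in the first case and by $\sigma$ in the case of $s$. We check that it respects every relation, in every context.

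Both members of $\sigma$ and of the two tiles in $P_2$ are sent to identities. The relations on $\tau$ and~$\overline\tau$, the relation $\eta$, and the exchanges of two steps falling under the first case are sent to relations of the same form. The other exchanges are respected because $f$, $e$ and $s$ do not change the normal form of the word in which they are applied. Finally,
\[
N(x\,t\w{lq}\,y)=\hat x\,t\,\w l\,\widehat{\w qy}.
\]
The property of beginning with $\w b^n\w q$ or $\w b^nR$ for some $n$ holds for $\w qy$, and is preserved by equational steps. By Lemma~\ref{lem:abs}, the word $\w l\,\widehat{\w qy}$ is thus absorbing, and $N$ respects $\kappa$. Proposition~\ref{prop:lift} applies.
\end{proof}

In particular, a machine which fails to halt on some input gives a presentation in which all cylinders commute strictly, but which is not strongly coherent. Noetherianity therefore cannot be replaced by Assumption~\ref{asm:2} in Theorem~\ref{thm:noeth}.

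\section{Conclusion}

Of the four assumptions of~\cite{CM}, the first suffices to identify the quotient with the localization. When residuation terminates, the further identification with normal forms is equivalent to the decreasingness of cylinders. For noetherian presentations it is equivalent to the closing of critical cylinders, and in general it admits no finite criterion.

Some questions remain. We have characterized the global cylinder property only for noetherian presentations. Outside this class, Example~\ref{ex:weak} shows that weak commutation together with (CM2) and (CM4) is insufficient, but we do not know whether the more restrictive variant up to exchange of~\cite[Section~5.5]{CM} suffices with those weights. We have also assumed throughout that equational rewriting terminates, so our results do not contain Dehornoy's criteria for monoids.

\end{document}
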